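\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\gtop}{\gamma_4^{\mathrm{top}}}
\newcommand{\gtwo}{\gamma_{\Z/2}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tg}{\tilde{\gamma}}

\title{Rational tangle replacements\\ and the topological nonorientable four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r$ be the least number of generators for the first homology of the double branched cover of a knot $K$. If $\Delta_K\neq1$, we show that exactly $\max\{1,r\}$ rational replacements are needed to turn $K$ into a knot with Alexander polynomial one. We also compute the least first Betti number of a locally flat surface in the four-ball with boundary $K$ and complement of fundamental group $\Z/2$. It is $r$ or $r+1$, and depends only on the linking form. Consequently, every knot of determinant one bounds a locally flat M\"obius band, and every torus knot bounds a locally flat punctured Klein bottle. The topological nonorientable four-genus is determined for all knots with square-free determinant.
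\end{abstract}

\section{Introduction}
Torsion in knot Floer homology bounds the unknotting number from below \cite{AE}. Following work of Iltgen, Lewark and Marino on Khovanov homology \cite{ILM}, Eftekhary showed that torsion also bounds the number of rational tangle replacements needed to unknot a knot. He deduced that the torus knot $T_{p,pk+1}$ needs exactly $\lfloor p/2\rfloor$ of them \cite{Eft}; see \cite{GM,Him} for related results on band moves. These bounds have a four-dimensional relative. Batson proved that the smooth nonorientable four-genus of $T_{2k,2k-1}$ is $k-1$ \cite{Bat}, and Ozsv\'ath, Stipsicz and Szab\'o gave an additive lower bound from knot Floer homology \cite{OSS}.

It is natural to ask how much of this complexity is present in the topological category. There, knots with Alexander polynomial one take over the role of the unknot, since they are slice by Freedman's theorem \cite[11.7B]{FQ}. This suggests the following definition.

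\begin{defn}\label{defn:main}
A \emph{rational replacement} (RR) exchanges a rational tangle in a link for another rational tangle. It is \emph{proper} if the two tangles pair the four end points in the same way. An \emph{$H(2)$-move} is a band move from a knot to a knot \cite{HNT}; it is a non-proper RR. For a knot $K$, let $a_q(K)$ be the least number of RRs, and $a_2(K)$ the least positive number of $H(2)$-moves, which turn $K$ into a knot with Alexander polynomial one.

Let $\gtop(K)$ be the least first Betti number of a connected, nonorientable, locally flat surface $F\subset B^4$ with boundary $K$. Call $F$ a \emph{$\Z/2$-surface} if $\pi_1(B^4\setminus F)=\Z/2$, and let $\gtwo(K)$ be the same minimum over $\Z/2$-surfaces.
\end{defn}

The linking form has long been used as an obstruction in these problems, by Lickorish \cite{Lic}, Murakami and Yasuhara \cite{MY}, and Gilmer and Livingston \cite{GiL}. For torus knots, see Feller and Golla \cite{FG} and Binns, Kang, Simone and Tru\"ol \cite{BKST}. Feller and Golla also found torus knots whose topological and smooth nonorientable four-genera differ. We know of no earlier bound on $\gtop(T_{p,q})$ which is independent of $p$ and $q$. For crossing changes and orientable surfaces, the analogues of $a_2$ and $\gtwo$ were characterized in terms of presentations of the Blanchfield pairing by Borodzik and Friedl \cite{BF14,BF15} and by Feller and Lewark \cite{FL}. Their theorems are the model for ours.

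We show that the linking form is a complete obstruction for $a_q$, $a_2$ and $\gtwo$. Let $\Sigma(K)$ be the double branched cover of $K$, let $H_K=H_1(\Sigma(K))$, and let $\lambda_K$ be its $\Q/\Z$-valued linking form. The order of $H_K$ is the odd number $\det K$. Write $r(K)$ for the least number of generators of $H_K$. A nondegenerate symmetric integer matrix $Q$ of size $m$ \emph{presents} the form $-Q^{-1}$ on $\Z^m/Q\Z^m$, and is \emph{odd} if it has an odd diagonal entry. Let $\rho(K)\geq1$ be the least size of an odd matrix which presents $\lambda_K$.

\begin{thm}\label{thm:main}
Every knot $K$ satisfies
\[a_2(K)=\gtwo(K)=\rho(K)\in\{r(K),r(K)+1\}.\]
Moreover, $a_q(K)=\max\{1,r(K)\}$ whenever $\Delta_K\neq1$.
\end{thm}

\begin{cor}\label{cor:genus}
For every knot, $\gtop(K)\leq r(K)+1$. Suppose that $H_K$ is cyclic of order $d\geq1$. If a generator has self-linking $\pm1/d$, then $\gtop(K)=1$. If no generator does and $d$ is square-free, then $\gtop(K)=2$.
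\end{cor}

This determines $\gtop$ for all knots with square-free determinant. In particular, every knot of determinant one bounds a locally flat M\"obius band. For torus knots, the contrast with the theorems of Eftekhary and Batson is as follows.

\begin{thm}\label{thm:torus}
For relatively prime $p,q>1$ we have
\[a_q(T_{p,q})=1\qquad\text{and}\qquad\gtop(T_{p,q})\leq2.\]
If $p$ and $q$ are odd, then $\gtop(T_{p,q})=1$. If $p$ is even and one of $\pm p/2$ is a square modulo $q$, then $\gtop(T_{p,q})=1$ as well. For even $p$ and square-free $q$ this condition is also necessary.
\end{thm}

The reason is that a single non-proper replacement can change the Alexander module and the signatures in any way that the linking form allows.

\begin{thm}\label{thm:flexible}
Suppose that a non-proper RR turns a knot $K$ into a knot $K'$, and let $J$ be any knot with $\lambda_J\cong\lambda_{K'}$. Then the same replacement, performed in another ball, turns $K$ into a knot with the Blanchfield pairing of $J$. In particular, if $\lambda_J\cong\lambda_K$, one $H(2)$-move turns $K$ into a knot with the Blanchfield pairing of $J$.
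\end{thm}

The construction also controls intersection forms.

\begin{prop}\label{prop:lattice}
Every odd matrix presenting $\lambda_K$ is the intersection form of the double cover of $B^4$ branched along some $\Z/2$-surface with boundary $K$.
\end{prop}

We do not determine $\gtop$ for all knots. When the determinant has square factors it can be smaller than $\rho$, as slice knots show, and Casson--Gordon invariants become relevant \cite{GiL}.

\section{Surgery diagrams for rational tangle replacements}\label{sec:diagrams}
An \emph{arc for} a knot $K$ is an embedded arc $\gamma$ which meets $K$ exactly in its end points. Its preimage is a knot $\tg\subset\Sigma(K)$. A ball which meets $K$ in a rational tangle is a regular neighborhood of such an arc, and its preimage is a solid torus with core $\tg$. By the Montesinos trick \cite{Mon}, RRs in this ball correspond to Dehn surgeries on $\tg$. Band moves along $\gamma$ correspond to integral surgeries, and a half twist of the band changes the framing by one. A replacement is proper precisely when the new slope has even intersection number with the meridian. It produces a knot precisely when the surgered manifold has first homology of odd order. Linking numbers in rational homology spheres are taken in $\Q$.

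We use the following picture of an RR from a knot $K_0$ to a knot $K_1$ along $\gamma$. Push $K_0$ from one end of $\gamma$ almost to the other. This sweeps out a thin strip, which we call the \emph{tongue}. The replacement now takes place in a small ball $B$ containing the tip of the tongue and the other end of $\gamma$. Outside $B$, the two long edges of the tongue belong to both knots. They are oppositely oriented in $K_0$. If the replacement is non-proper, then
\begin{equation}\label{eq:parallel}
\text{the two edges of the tongue are oriented in the same direction in }K_1.
\end{equation}
Indeed, the three pairings of the four points of $K_0\cap\partial B$ are then given by $K_0\cap B$, by $K_1\cap B$, and by the tangle outside $B$. Hence the two points on the tongue are not consecutive along $K_1$. So $K_1$ enters $B$ at both of them, or leaves at both.

A \emph{replacement system} $\Rcal$ from a knot $K$ to a knot $K'$ consists of RRs in disjoint balls $B_1,\ldots,B_m$, with $m\geq1$, which together turn $K$ into $K'$. We require that the first $m-1$ of them turn $K$ into a knot $K_0$, and that the last one is non-proper. We take $B_m$ to be the small ball at the tip of a tongue. If all the replacements are band moves, let $Q(\Rcal)$ be the linking matrix in $\Sigma(K')$ of the oriented cores of the solid tori over the $B_i$. Here the cores are framed by the meridians of the corresponding solid tori in $\Sigma(K)$.

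A system $\Rcal^*$ from $K$ to a knot $K^*$ is a \emph{modification} of $\Rcal$ if it uses the same pairs of tangles and $\lambda_{K^*}\cong\lambda_{K'}$. In the case of band moves we also require $Q(\Rcal^*)=Q(\Rcal)$. We construct two kinds of modifications. The first changes the signature $\sigma$.

\begin{lem}\label{lem:signature}
For every $k\in\Z$ there is a modification of $\Rcal$ with $\sigma(K^*)=\sigma(K')+8k$.
\end{lem}
\begin{proof}
Let $\gamma$ be the arc for $K_0$ along which the last replacement is made. Draw a diagram of $K_0\cup\gamma$ in which no strand passes over or under the balls. The tongue follows $\gamma$ parallel to the plane, any twisting being absorbed into $B_m$.

A self-crossing of $\gamma$ cuts off a loop of $\gamma$. Call the crossing \emph{odd} if this loop has odd linking number with $K_0$. Dragging a piece of $\gamma$ once around $K_0$ and laying it back over $\gamma$ is an isotopy which creates odd self-crossings of both signs. Given $\epsilon=\pm1$, change an odd self-crossing of sign $-\epsilon$, and insert in $\gamma$ two small curls of sign $\epsilon$. Make the same replacement at the tip of the new tongue, and call the resulting knot $K^*$.

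As an oriented cycle, $\tg=\gamma_1-\gamma_2$, where $\gamma_1$ and $\gamma_2$ are the two lifts of $\gamma$. The odd crossing lifts to two crossings between $\gamma_1$ and $\gamma_2$. As self-crossings of $\tg$ they therefore have sign $\epsilon$, and changing them adds $-4\epsilon$ to the self-linking of the framed knot $\tg$. Each curl adds a full twist to both lifts, so the curls add $4\epsilon$. Thus $\tg$ changes by a homotopy away from the other solid tori, and keeps its self-linking. In a surgery diagram for $\Sigma(K_0)$ which includes the cores of the solid tori, no linking number or surgery coefficient changes. The new system is therefore a modification.

Write the last replacement as a sequence of band moves inside $B_m$. This gives a cobordism $C\subset S^3\times[0,1]$ from $K_0$ to $K'$, with normal Euler number $e(C)$ and double branched cover $W$. With the appropriate sign convention for $e$, the Gordon--Litherland formula \cite{GoL} reads
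\[\sigma(K')-\sigma(K_0)=\sign(W)+\tfrac12e(C).\]
The manifold $W$ is the trace of surgery on a fixed framed link in the solid torus around $\tg$. The linking matrix of this link is not changed by the modification, so neither is $\sign(W)$.

Outside $B_m\times[0,1]$, the blackboard framing gives a nowhere zero normal vector field on $C$. Hence, up to a universal sign, $e(C)$ equals $w(K')-w(K_0)$ plus a term determined by the oriented tangles and the bands inside $B_m$. Here $w$ denotes the writhe. A self-crossing of $\gamma$ of sign $\epsilon$ contributes $0$ to $w(K_0)$, and by \eqref{eq:parallel} it contributes $4\epsilon$ to $w(K')$. The writhe of $\gamma$ has grown by $4\epsilon$. So $e(C)$ changes by $\pm16\epsilon$ and $\sigma(K')$ by $\pm8\epsilon$, with a sign independent of $\epsilon$. Iterating proves the lemma.
\end{proof}

Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. A \emph{surgery diagram} for a knot $J$ consists of an unknot $U$ and a $(\pm1)$-framed unlink $L=c_1\cup\cdots\cup c_n$ with $\lk(c_i,U)=0$, such that surgery on $L$ turns $U$ into $J$. Any unknotting sequence provides one. Choose lifts $\hat c_i$ to the infinite cyclic cover $\mathbb{R}^3$ of $S^3\setminus U$. The \emph{surgery matrix} is the Hermitian matrix
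\[A_{ij}=\sum_{k\in\Z}\lk(\hat c_i,t^k\hat c_j)\,t^k,\]
where self-linking numbers are computed with the lifted framings. Note that $A(1)$ is diagonal with entries $\pm1$. We use three standard facts; see \cite{Lev}, \cite[Chapter 7]{Rol} and \cite[Sections 2 and 3]{BF15}.
\begin{enumerate}
\item[(a)] $A$ presents the Alexander module of $J$, and its congruence class over $\Lambda$ determines the Blanchfield pairing.
\item[(b)] Up to a universal sign, $\sigma(J)=\sign A(-1)-\sign A(1)$.
\item[(c)] If $A\equiv A_0+A_1t$ modulo $1-t^2$, with $A_0,A_1$ integral, then the preimage of $L$ in $\Sigma(U)=S^3$ has linking matrix $\left(\begin{smallmatrix}A_0&A_1\\A_1&A_0\end{smallmatrix}\right)$, and surgery on it gives $\Sigma(J)$.
\end{enumerate}
Over $\Z[\frac12]$ the matrix in (c) is congruent to $2A(1)\oplus2A(-1)$. Since $\det J$ is odd, $\lambda_J$ determines the form presented by $A(-1)$.

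Return to the system $\Rcal$. Each ball, together with the tongue in the case of $B_m$, lies in a regular neighborhood of an arc for $K'$. By general position, $K'$ can be unknotted by crossing changes away from these neighborhoods. We obtain a surgery diagram $(U,L)$ for $K'$ which still contains the balls and the tongue, all disjoint from $L$. Let $A$ be its surgery matrix.

The second kind of modification combines Levine's realization of Hermitian matrices by clasps \cite{Lev} with the $\Delta$-move \cite{MN}. By a \emph{sign matrix} we mean a diagonal matrix with entries $\pm1$.

\begin{lem}\label{lem:clasps}
Let $D$ be a sign matrix, and let $A^*$ be a Hermitian matrix over $\Lambda$ with $A^*\equiv A\oplus D$ modulo $1-t^2$. Then there is a modification of $\Rcal$ whose final knot has surgery matrix $A^*$.
\end{lem}
\begin{proof}
Adding split $(\pm1)$-framed unknots to $L$ replaces $A$ with $A\oplus D$, so we may ignore $D$. Let $U_0$ be obtained from $U$ by undoing all $m$ replacements. Surgery on $L$ turns $U_0$ into $K$.

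Fix indices $i$ and $j$, possibly equal. Isotope $L$ in the complement of $U$, the balls and the tongue, until some box $D^2\times[0,1]$ contains just three vertical objects: an arc of $c_i$, an arc of $c_j$, and a piece of the tongue. Regard these as the three strands of a trivial braid. Let $X$ be the full twist of the first two strands. Let $Y$ be the pure braid which takes the second strand once around the tongue, the tongue staying fixed. Replace the trivial braid with $XYX^{-1}Y^{-1}$. Call the new link $L^*$, and give it the same framing coefficients as $L$.

In $U_0$ the tongue can be retracted along itself, out of the box, without meeting $L$ or $L^*$. Once it is gone, the braid in the box is trivial. Thus $U_0\cup L^*$ is isotopic to $U_0\cup L$. In particular, $L^*$ is an unlink, and surgery on it again turns $U_0$ into $K$. It turns $U$ into a knot $K^*$. Since $L^*$ misses the balls, they form a replacement system from $K$ to $K^*$.

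Now look at the complement of $U$. Changing one crossing in $X$ and one in $X^{-1}$ makes the braid trivial. So $L^*$ differs from $L$ by two crossing changes between $c_i$ and $c_j$, of opposite signs. Between these two crossings the second strand travels once around the tongue. By \eqref{eq:parallel}, this loop has linking number $\pm2$ with $U$. Hence the surgery matrix changes by
\begin{equation}\label{eq:change}
fE_{ij}+\bar fE_{ji},\qquad f=\pm t^k(1-t^2),
\end{equation}
where the $E_{ij}$ are the matrix units. When $i=j$, the framing corrections of the two crossing changes cancel, so the formula still holds. Every exponent $k$ occurs, since the arc of $c_j$ may wind around $U$ on its way to the box. The inverse braid gives the opposite sign.

By (c), the preimages of $L$ and $L^*$ in $\Sigma(U)$ have the same linking matrix. Their linking numbers with the cores of the solid tori also agree, because the crossing changes take place away from the balls. So the new system is a modification, and the construction can be repeated.

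It remains to write $A^*-A$ as a sum of matrices \eqref{eq:change}. This is clear off the diagonal. A diagonal entry has the form $g=g_0+\sum_{k>0}g_k(t^k+t^{-k})$ with $g(\pm1)=0$, so $g_0$ is even. Then $g=h+\bar h$ for $h=g_0/2+\sum_{k>0}g_kt^k$. As $h(\pm1)=0$, the polynomial $h$ is a multiple of $1-t^2$.
\end{proof}

The last ingredient is algebraic.

\begin{lem}\label{lem:algebra}
Let $A$ and $C$ be Hermitian matrices over $\Lambda$ such that $A(1)$ and $C(1)$ are sign matrices. Suppose that $A(-1)$ and $C(-1)$ present isomorphic forms, and that
\[\sign A(-1)-\sign A(1)=\sign C(-1)-\sign C(1).\]
Then there are sign matrices $D,D'$ and an invertible matrix $P$ over $\Lambda$ with
\[\bar P^{T}(C\oplus D')P\equiv A\oplus D\pmod{1-t^2}.\]
\end{lem}

We postpone the proof to Section~\ref{sec:algebra} and draw the consequence.

\begin{thm}\label{thm:system}
Let $\Rcal$ be a replacement system from $K$ to $K'$, and let $J$ be a knot with $\lambda_J\cong\lambda_{K'}$. Then some modification of $\Rcal$ ends at a knot with the Blanchfield pairing of $J$.
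\end{thm}
\begin{proof}
The symmetrized Seifert matrix of a knot is even, has odd determinant and presents the linking form. By Milgram's formula \cite[Appendix 4]{MH}, the linking form therefore determines the signature modulo $8$. After applying Lemma~\ref{lem:signature} we may assume that $\sigma(K')=\sigma(J)$.

Choose $A$ for $K'$ as above, and let $C$ be a surgery matrix for $J$. By (b) and (c), Lemma~\ref{lem:algebra} applies. Lemma~\ref{lem:clasps} realizes $A^*=\bar P^T(C\oplus D')P$ by a modification. Since $C\oplus D'$ is a surgery matrix for $J$, the claim follows from (a).
\end{proof}

The case $m=1$ is Theorem~\ref{thm:flexible}. For the last sentence of that theorem, start with a half-twisted band along a short trivial arc, which is an $H(2)$-move from $K$ to itself.

\section{Hermitian matrices modulo $1-t^2$}\label{sec:algebra}
A Laurent polynomial is divisible by $1-t^2$ exactly when it vanishes at $1$ and at $-1$. To prove Lemma~\ref{lem:algebra} we find congruences at these two values separately. We then make them agree modulo $2$, and lift the pair to $\Lambda$.

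For an integral lattice $M$ write $\overline M=M/2M$. The function $\varphi(x)=x\cdot x\in\Z/4$ is well defined on $\overline M$, and $\varphi(x+y)=\varphi(x)+\varphi(y)+2\,x\cdot y$. Let
\[N=N_1\oplus N_2,\qquad N_1=\langle1\rangle\oplus\langle1\rangle,\qquad N_2=\langle1\rangle\oplus\langle1\rangle\oplus\langle-1\rangle.\]

\begin{lem}\label{lem:isometry}
Let $M$ be the lattice defined by a sign matrix, and let $g$ be a linear automorphism of $\overline M$ which preserves $\varphi$. Then $g\oplus\mathrm{id}$ is the reduction modulo $2$ of an isometry of $M\oplus N$.
\end{lem}
\begin{proof}
For $a\in\overline M\oplus\overline N_1$ with $\varphi(a)=2$, set $T_a(x)=x+(x\cdot a)a$. Each $T_a$ lifts to an isometry. Indeed, an integral lift $\hat a\in M\oplus N_1$ has square $2-4j$ for some $j$. The lattice $N_2$ represents every integer, so it contains a vector $w$ of square $j$. Then $\hat a+2w$ has square $2$, and the reflection in this vector reduces to $T_a$. It therefore suffices to write $g\oplus\mathrm{id}$ as a product of maps $T_a$.

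Let $e_1,\ldots,e_n$ be the standard basis of $\overline M$. Suppose inductively that $g$ fixes $e_1,\ldots,e_{k-1}$. It then preserves the span $V$ of $e_k,\ldots,e_n$. Put $e=e_k$, $f=g(e)$ and $v=e+f$, and assume that $v\neq0$. We need a product of maps $T_a$ which sends $f$ to $e$ and fixes $e_1,\ldots,e_{k-1}$ and $\overline N$ pointwise. If $e\cdot f=0$, then $\varphi(v)=2$ and $T_v$ does this.

Suppose that $e\cdot f=1$, so that $\varphi(v)=0$ and $f\cdot v=0$. The vector $\chi=e_k+\cdots+e_n$ is characterized in $V$ by $x\cdot\chi=x\cdot x$, so it is fixed by $g$. Hence neither $e$ nor $f$ equals $\chi$, and $f$ is not in the span of $v$ and $\chi$. Choose $u\in V$ with
\[u\cdot f=1\qquad\text{and}\qquad u\cdot v=u\cdot\chi=0.\]
Then $\varphi(u)$ is even. If $\varphi(a)=2$ and $a\cdot v=0$, then $\varphi(a+v)=2$, and $G_a=T_aT_{a+v}$ satisfies
\[G_a(x)=x+(x\cdot a)v\qquad\text{whenever }x\cdot v=0.\]
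Let $z$ be the sum of the basis vectors of $\overline N_1$. If $\varphi(u)=2$ use $G_u$, and if $\varphi(u)=0$ use $G_{u+z}G_z$. Either map sends every $x$ orthogonal to $v$ to $x+(x\cdot u)v$. So it sends $f$ to $e$ and fixes the required vectors.
\end{proof}

\begin{lem}\label{lem:lift}
If $P_+\in\GL_n(\Z)$ is the identity modulo $2$, there is $P\in\GL_n(\Lambda)$ with $P(1)=P_+$ and $P(-1)=I$.
\end{lem}
\begin{proof}
The group of such matrices $P_+$ is generated by the sign matrices and the matrices $I+2E_{ij}$ with $i\neq j$. This follows from the Euclidean algorithm with even quotients: given an odd integer and a nonzero even integer, the one of larger absolute value can be shortened by adding an even multiple of the other. Lift $I+2E_{ij}$ to $I+(1+t)E_{ij}$, and lift a sign matrix by replacing each $-1$ with $-t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
By a theorem of Kneser and Puppe \cite{KP}, symmetric integer matrices of odd determinant which present isomorphic forms become congruent over $\Z$ after adding sign matrices as blocks. Add these blocks to $A$ and $C$. Then $A(1)$ and $C(1)$ are sign matrices of the same size and signature, so they are congruent as well.

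After a constant integral change of basis in $C$ we have $C(-1)=A(-1)$, and $R^TC(1)R=A(1)$ for some $R\in\GL_n(\Z)$. The values of a symmetric Laurent polynomial at $1$ and $-1$ agree modulo $4$. Thus, for every integral vector $x$,
\[x^TC(1)x\equiv x^TC(-1)x=x^TA(-1)x\equiv x^TA(1)x\pmod4.\]
It follows that the reduction of $R$ preserves $\varphi$ on $\overline M$, where $M$ is the lattice of $A(1)$.

Lemma~\ref{lem:isometry} gives an isometry $S$ of $A(1)\oplus N$ such that $P_+=(R\oplus I)S$ is the identity modulo $2$. We have $P_+^T(C(1)\oplus N)P_+=A(1)\oplus N$. If $P$ is the matrix of Lemma~\ref{lem:lift}, then $\bar P^T(C\oplus N)P$ agrees with $A\oplus N$ at $t=1$ and at $t=-1$.
\end{proof}

\section{The algebraic invariants and their values}\label{sec:values}
In view of Theorem~\ref{thm:system}, it is enough to reach a knot of determinant one. Let $\tau$ be the covering involution of $\Sigma(K)$. It preserves the orientation and acts on $H_K$ by $-1$. All linking numbers in $\Sigma(K)$ have odd denominators.

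\begin{lem}\label{lem:arcs}
Let $x_1,\ldots,x_m\in H_K$, and let $\Theta$ be a symmetric rational matrix with $\Theta_{ij}\equiv\lambda_K(x_i,x_j)$ modulo $\Z$. Suppose that the off-diagonal entries of $\Theta$ have even numerators. Then there are disjoint bands along arcs $\gamma_i$ for $K$ whose framed lifts $\tg_i$ represent the classes $x_i$ and have linking matrix $\Theta$.
\end{lem}
\begin{proof}
Start with short trivial arcs in disjoint balls; their lifts form an unlink. Let $\eta$ be a generic oriented loop in $\Sigma(K)$, joined to $\tg_i$ by a generic path. Project both to $S^3$, and take the band sum of $\gamma_i$ with the loop along the path. The cycle $\tg_i$ changes by $\eta-\tau\eta$, so its class changes by $2[\eta]$. Since $\tau$ reverses every $\tg_j$, the number $\lk(\tg_i,\tg_j)$ changes by $2\lk(\eta,\tg_j)$ for $j\neq i$.

As $H_K$ has odd order, we can reach the classes $x_i$ in this way. The off-diagonal linking numbers then have even numerators, so they differ from the $\Theta_{ij}$ by even integers. We correct them by taking $\eta$ to be a meridian of $\tg_j$, with either orientation. Half twists in the bands correct the diagonal.
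\end{proof}

Let $E$ be the exterior of $\tg_1\cup\cdots\cup\tg_m$, with meridians $\mu_i$ and framing curves $\ell_i$. Linking with the components defines a homomorphism $\psi:H_1(E)\to\Q^m$ which sends the $\mu_i$ to the standard basis. Since $H_1(E)/\langle\mu_1,\ldots,\mu_m\rangle=H_K$, we have
\begin{equation}\label{eq:kernel}
\ker\psi\cong\{y\in H_K\mid\lambda_K(y,x_i)=0\text{ for all }i\}.
\end{equation}

\begin{prop}\label{prop:bands}
Let $Q$ be an odd matrix of size $m$ presenting $\lambda_K$. There is a replacement system $\Rcal$ of $m$ band moves from $K$ to a knot with Alexander polynomial one, such that $Q(\Rcal)$ is congruent to $Q$. Performed one at a time, these band moves are $H(2)$-moves. In particular, $a_2(K)\leq\rho(K)$.
\end{prop}
\begin{proof}
Modulo $2$, the form $Q$ is nondegenerate and not alternating, so it has an orthonormal basis. As $\GL_m(\Z)$ surjects onto $\GL_m(\F_2)$, we may assume that $Q\equiv I$ modulo $2$. Apply Lemma~\ref{lem:arcs} to $\Theta=-Q^{-1}$ and to the images $x_i\in H_K$ of the standard basis vectors.

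The $x_i$ generate $H_K$. By \eqref{eq:kernel}, $\psi$ is injective, and its image is $\Z^m+Q^{-1}\Z^m=Q^{-1}\Z^m$. The vectors $\psi(\ell_i)$ are the columns of $-Q^{-1}$. So the $\ell_i$ form a basis of $H_1(E)$, and
\[-\mu_i=\sum_jQ_{ij}\ell_j.\]
Thus the band moves produce a knot $K'$ of determinant one, and the dual framed link in $\Sigma(K')$ has linking matrix $Q$.

If only some of the moves are made, the determinant of the result is, up to sign, a principal minor of $Q$. These minors are odd, so all intermediate links are knots. The bands therefore form a replacement system. Apply Theorem~\ref{thm:system} with $J$ the unknot. The matrix is unchanged, so the intermediate links are still knots.
\end{proof}

\begin{prop}\label{prop:surfaces}
For every knot, $\rho(K)\leq\gtwo(K)\leq a_2(K)$.
\end{prop}
\begin{proof}
Suppose that $m\geq1$ $H(2)$-moves turn $K$ into a knot $K'$ with $\Delta_{K'}=1$. By Freedman's theorem \cite[11.7B]{FQ}, $K'$ bounds a locally flat disk whose complement has fundamental group $\Z$. Attaching the $m$ bands gives a surface $F$ with boundary $K$ and $b_1(F)=m$. It is nonorientable, since an orientable band changes the number of components. Each band adds a $2$-handle to the exterior, so $\pi_1(B^4\setminus F)$ is cyclic. By Alexander duality it is $\Z/2$. This proves the second inequality.

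For the first, let $F$ be any $\Z/2$-surface with boundary $K$. It has a normal bundle \cite[9.3]{FQ}. Let $W$ be the double branched cover, with involution $\tau$. Then $W$ is simply connected, and an Euler characteristic count gives $b_2(W)=b_1(F)$. The intersection form of $W$ presents $\lambda_K$. It remains to check that it is odd.

Let $\alpha$ be a one-sided simple closed curve in the interior of $F$. Its normal bundle in $W$ is a sum $\xi\oplus\xi'\oplus\varepsilon$ of line bundles, on which $\tau$ acts by $(1,-1,-1)$. Here $\xi$ is the normal bundle of $\alpha$ in $F$, which is nontrivial, and $\varepsilon$ is trivial. We work with chains modulo $2$. Choose a $2$-chain $Z$ with boundary $\alpha$ which meets a neighborhood of $\alpha$ only in the positive half of $\varepsilon$. Then $S=Z+\tau Z$ is an invariant cycle.

Choose a small nowhere zero section $(s,s')$ of $\xi\oplus\xi'$, with $s$ transverse to the zero section. Let $Z'$ be the sum of $Z$ and the annulus $\{(vs,vs',0)\mid0\leq v\leq1\}$, and let $R$ be the annulus $\{(s,vs',0)\mid-1\leq v\leq1\}$. The cycle $Z'+\tau Z'+R$ is homologous to $S$, and the boundaries of its three summands miss $S$. By symmetry $Z'\cdot S=\tau Z'\cdot S$. Therefore $S\cdot S=R\cdot S$. This is the number of zeros of $s$, which is odd because $\xi$ is nontrivial. Since $H_2(W;\F_2)=H_2(W)\otimes\F_2$, the intersection form is odd.
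\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Build $F$ as above from the bands of Proposition~\ref{prop:bands}. The double branched cover of Freedman's disk is simply connected with Euler characteristic one, hence acyclic. The cover of $F$ is obtained from it by attaching $2$-handles along a link with linking matrix $Q(\Rcal)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=r(K)$. By Propositions~\ref{prop:bands} and~\ref{prop:surfaces}, $a_2(K)=\gtwo(K)=\rho(K)$, and clearly $\rho(K)\geq r$. A Dehn surgery on a knot changes the dimension of $H_1(\,\cdot\,;\F_p)$ by at most one, so $a_q(K)\geq r$. If $r=0$, the matrix $(1)$ presents $\lambda_K$, and one $H(2)$-move suffices. Assume from now on that $r\geq1$.

A linking form of odd order is an orthogonal sum of forms on cyclic groups \cite{Wall}. So there is an orthogonal splitting $H_K=\langle x\rangle\oplus H'$ in which $H'$ needs only $r-1$ generators. Let $d$ be the order of $x$, and let $a$ be any integer with $\lambda_K(x,x)=a/d$. Then $a$ is prime to $d$. Lemma~\ref{lem:arcs} provides a framed lift $\tg$ with class $x$ and self-linking $a/d$. Here $\psi$ has image $\frac1d\Z$ and kernel $H'$. If $sd+s'a\neq0$, surgery along the slope $s\mu+s'\ell$ therefore gives a manifold $Y$ with an exact sequence
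\begin{equation}\label{eq:extension}
0\to H'\to H_1(Y)\to\Z/(sd+s'a)\to0.
\end{equation}

First choose $s$ and $s'$ with $sd+s'a=1$. As $d$ is odd, we can take $s'$ odd. This gives a non-proper RR to a knot whose double branched cover has first homology $H'$. After $r$ such steps the determinant is one. Applying Theorem~\ref{thm:flexible} to the last step, with $J$ the unknot, gives $a_q(K)\leq r$.

For band moves we use Dirichlet's theorem, in the manner of Edmonds \cite{Edm}. It lets us choose $a$ to be a prime which is $3$ modulo $4$ and does not divide $\det K$. Take $(s,s')=(0,1)$. By \eqref{eq:extension}, this is an $H(2)$-move, and the new homology $H'\oplus\Z/a$ needs $\max\{1,r-1\}$ generators. After $r$ such steps the homology is cyclic of prime order $b\equiv3$ modulo $4$. Since $-1$ is not a square modulo $b$, some generator has self-linking $\pm1/b$. By Proposition~\ref{prop:bands}, one more $H(2)$-move gives Alexander polynomial one. Thus $a_2(K)\leq r+1$.
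\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
We have $\gtop(K)\leq\gtwo(K)=\rho(K)\leq r(K)+1$. Moreover, $\rho(K)=1$ exactly when $H_K$ has a generator with self-linking $\pm1/d$. Conversely, if $d$ is square-free and $K$ bounds a M\"obius band, then such a generator exists. This is the obstruction of Murakami and Yasuhara \cite{MY}, in the form given in \cite{GiL}. Its proof uses only the homology of the double branched cover and applies to locally flat surfaces; see also \cite{FG}.
\end{proof}

\section{Examples and computations}\label{sec:examples}
We begin with the torus knots, and prove Theorem~\ref{thm:torus}.

\begin{example}
Let $K=T_{p,q}$. If $p$ and $q$ are odd, then $\det K=1$. Suppose that $p$ is even, so that $\det K=q$. The knot $K$ is a regular fiber of a Seifert fibration of $S^3$, which lifts to $\Sigma(K)$. Let $c$ be the singular fiber of multiplicity $q$, and let $f$ be another regular fiber. Then
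\[\lk(c,K)=\lk(c,f)=p\qquad\text{and}\qquad\lk(f,K)=pq.\]
So $c$ and $f$ each have two lifts, $c_1,c_2$ and $f_1,f_2$. The regular fibers $f_1$ and $f_2$ are isotopic in the complement of $c_2$, and hence $\lk(f_1,c_2)=p/2$. In this complement $f_1$ is homologous to $qc_1$, which gives $\lk(c_1,c_2)=p/(2q)$. Since $[c_2]=\tau[c_1]=-[c_1]$, we recover the known formula
\[\lambda_K([c_1],[c_1])=-\frac{p/2}{q}.\]
As $p/2$ is prime to $q$, the class $[c_1]$ generates $H_K$. Some generator has self-linking $\pm1/q$ exactly when one of $\pm p/2$ is a square modulo $q$. Theorem~\ref{thm:torus} now follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:genus}.

For instance, let $q$ be an odd prime. Batson's knot $T_{q+1,q}$ has smooth nonorientable four-genus $(q-1)/2$, whereas
\[\gtop(T_{q+1,q})=\begin{cases}2&\text{if }q\equiv5\pmod8,\\1&\text{otherwise.}\end{cases}\]
Likewise, one RR turns $T_{p,p+1}$ into a knot with Alexander polynomial one. By \cite{Eft}, that knot still needs at least $\lfloor p/2\rfloor-1$ RRs to be unknotted.
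\end{example}

\begin{example}
The two-bridge knot with double branched cover $L(p,q)$ has a generator of self-linking $\pm q/p$. It always bounds a locally flat punctured Klein bottle. It bounds a locally flat M\"obius band if one of $\pm q$ is a square modulo $p$, and for square-free $p$ only then.
\end{example}

\begin{example}
Let $K_n$ be the connected sum of $n$ copies of $T_{3,5}$. Its determinant is one, so
\[a_q(K_n)=a_2(K_n)=\gtop(K_n)=1.\]
Since $\upsilon(K_n)=-3n$ and $\sigma(K_n)=-8n$, its smooth nonorientable four-genus is at least $|\upsilon-\sigma/2|=n$ by \cite[Theorem 1.2]{OSS}.

This example also shows that non-proper replacements are essential. If $\omega$ is a root of $\Delta_{T_{3,5}}$, the first homology of the exterior of $K_n$, twisted by $\omega$, has dimension $n$. For a proper RR, the two knot exteriors are obtained from the same tangle exterior, with the same local system, by attaching one $2$-handle. The dimension thus changes by at most one. So at least $n$ proper RRs are needed to reach Alexander polynomial one.
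\end{example}

\begin{example}
Apply Proposition~\ref{prop:lattice} to the unknot, and cap off with the standard disk. It follows that every odd unimodular form is the intersection form of the double cover of $S^4$ branched along a closed, locally flat, nonorientable surface with group $\Z/2$. An unknotted surface is a connected sum of standard projective planes, and its form is diagonalizable. For every $h\geq9$, the form $E_8\oplus\langle1\rangle^{\oplus(h-8)}$ therefore gives a topologically knotted surface of nonorientable genus $h$ with group $\Z/2$. Conway, Orson and Powell \cite{COP} proved that surfaces with this group are unknotted when their normal Euler number is not $\pm2h$. That hypothesis thus cannot be dropped for $h\geq9$.
\end{example}

\begin{thebibliography}{BKST21}

\bibitem[AE20]{AE}
A.~Alishahi and E.~Eftekhary.
Knot Floer homology and the unknotting number.
\emph{Geom. Topol.}, 24:2435--2469, 2020.

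\bibitem[Bat14]{Bat}
J.~Batson.
Nonorientable slice genus can be arbitrarily large.
\emph{Math. Res. Lett.}, 21:423--436, 2014.

\bibitem[BF14]{BF14}
M.~Borodzik and S.~Friedl.
On the algebraic unknotting number.
\emph{Trans. London Math. Soc.}, 1:57--84, 2014.

\bibitem[BF15]{BF15}
M.~Borodzik and S.~Friedl.
The unknotting number and classical invariants, I.
\emph{Algebr. Geom. Topol.}, 15:85--135, 2015.

\bibitem[BKST21]{BKST}
F.~Binns, S.~Kang, J.~Simone, and P.~Tru\"ol.
On the nonorientable four-ball genus of torus knots.
arXiv:2109.09187, 2021.

\bibitem[COP23]{COP}
A.~Conway, P.~Orson, and M.~Powell.
Unknotting nonorientable surfaces.
arXiv:2306.12305, 2023.

\bibitem[Edm05]{Edm}
A.~L. Edmonds.
Homology lens spaces in topological 4-manifolds.
\emph{Illinois J. Math.}, 49:827--837, 2005.

\bibitem[Eft22]{Eft}
E.~Eftekhary.
Rational tangle replacements and knot Floer homology.
arXiv:2203.09319, 2022.

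\bibitem[FG23]{FG}
P.~Feller and M.~Golla.
Non-orientable slice surfaces and inscribed rectangles.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 24, 2023.

\bibitem[FL24]{FL}
P.~Feller and L.~Lewark.
Balanced algebraic unknotting, linking forms and surfaces in three- and four-space.
\emph{J. Differential Geom.}, 127, 2024.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn.
\emph{Topology of 4-manifolds}.
Princeton University Press, 1990.

\bibitem[GiL11]{GiL}
P.~M. Gilmer and C.~Livingston.
The non-orientable 4-genus of knots.
\emph{J. London Math. Soc. (2)}, 84:559--577, 2011.

\bibitem[GM23]{GM}
S.~Gong and M.~Marengon.
Nonorientable link cobordisms and torsion order in Floer homologies.
\emph{Algebr. Geom. Topol.}, 23, 2023.

\bibitem[GoL78]{GoL}
C.~McA. Gordon and R.~A. Litherland.
On the signature of a link.
\emph{Invent. Math.}, 47:53--69, 1978.

\bibitem[Him25]{Him}
K.~Himeno.
The unoriented band unknotting numbers of torus knots.
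Preprint, 2025.

\bibitem[HNT90]{HNT}
J.~Hoste, Y.~Nakanishi, and K.~Taniyama.
Unknotting operations involving trivial tangles.
\emph{Osaka J. Math.}, 27:555--566, 1990.

\bibitem[ILM21]{ILM}
D.~Iltgen, L.~Lewark, and L.~Marino.
Khovanov homology and rational unknotting.
arXiv:2110.15107, 2021.

\bibitem[KP53]{KP}
M.~Kneser and D.~Puppe.
Quadratische Formen und Verschlingungsinvarianten von Knoten.
\emph{Math. Z.}, 58:376--384, 1953.

\bibitem[Lev65]{Lev}
J.~Levine.
A characterization of knot polynomials.
\emph{Topology}, 4:135--141, 1965.

\bibitem[Lic86]{Lic}
W.~B.~R. Lickorish.
Unknotting by adding a twisted band.
\emph{Bull. London Math. Soc.}, 18:613--615, 1986.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller.
\emph{Symmetric bilinear forms}.
Springer, 1973.

\bibitem[MN89]{MN}
H.~Murakami and Y.~Nakanishi.
On a certain move generating link-homology.
\emph{Math. Ann.}, 284:75--89, 1989.

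\bibitem[Mon75]{Mon}
J.~M. Montesinos.
Surgery on links and double branched covers of $S^3$.
In \emph{Knots, groups, and 3-manifolds}, Ann. of Math. Studies 84, pages 227--259, 1975.

\bibitem[MY00]{MY}
H.~Murakami and A.~Yasuhara.
Four-genus and four-dimensional clasp number of a knot.
\emph{Proc. Amer. Math. Soc.}, 128:3693--3699, 2000.

\bibitem[OSS17]{OSS}
P.~S. Ozsv\'ath, A.~I. Stipsicz, and Z.~Szab\'o.
Unoriented knot Floer homology and the unoriented four-ball genus.
\emph{Int. Math. Res. Not.}, 2017(17):5137--5181, 2017.

\bibitem[Rol76]{Rol}
D.~Rolfsen.
\emph{Knots and links}.
Publish or Perish, 1976.

\bibitem[Wal63]{Wall}
C.~T.~C. Wall.
Quadratic forms on finite groups, and related topics.
\emph{Topology}, 2:281--298, 1963.

\end{thebibliography}
\end{document}
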